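\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\dis}{\operatorname{dis}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Degrees of categoricity of $L^p$ spaces and their subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degree of categoricity of every computably presentable $L^p$ space, for all $0<p\le\infty$ and without assuming that $p$ is computable. This extends a theorem of Brown and McNicholl. We also show that when $p\ne2$ is a computable positive real, the closed subspaces of $L^p[0,1]$ realize the categoricity spectrum of every computable structure.
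\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper belongs to the effective structure theory of metric structures, a subject that goes back to Pour-El and Richards \cite{PR} and was taken up systematically by Melnikov and Nies \cite{Melnikov,MN}. The \emph{categoricity spectrum} of a space is the set of Turing degrees that compute an isometric isomorphism between any two of its computable presentations. The least element of the spectrum, if there is one, is the \emph{degree of categoricity} (cf.\ \cite{FKM}). This degree is \emph{strong} if a single pair of presentations already requires it, and the space is \emph{computably categorical} if the degree is $\mathbf 0$. Our aim is to find this degree for all Lebesgue spaces, and to see what happens when one passes to their subspaces.

Recall that for $0<p<\infty$, every nonzero separable $L^p$ space is isometrically isomorphic to one of
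\[
\ell^p_n,\qquad \ell^p,\qquad L^p[0,1],\qquad \ell^p_n\oplus L^p[0,1],\qquad \ell^p\oplus L^p[0,1],
\]
where $n\ge1$ and the sums are $L^p$-sums. The type is determined by the number of atoms of the measure space and by whether it has a nonatomic part. A nonzero separable $L^\infty$ space is isometrically isomorphic to some $\ell^\infty_n$.

For computable $p\ge1$, the degrees of categoricity of these spaces are known. Hilbert spaces are computably categorical \cite{PR}. For $p\neq 2$, McNicholl showed that the first two types have degrees $\mathbf 0$ and $\mathbf 0'$ \cite{McN17}, and Clanin, McNicholl, and Stull showed that the third has degree $\mathbf 0$ \cite{CMS}. The main theorem of Brown and McNicholl \cite{BM} is that the last two have degrees $\mathbf 0'$ and $\mathbf 0''$.

These results do not cover all computably presentable Lebesgue spaces, even among Banach spaces. McNicholl proved that a presentable space of dimension at least two has a computable exponent if $p\ge2$ \cite{McN20}. Xie and Zhao recently proved the same for $1<p<2$ in the presence of an atom. But they also showed that $L^p[0,1]$ is computably presentable for every right-c.e.\ $p\in(1,2)$, computable or not \cite{XZ}. We remove all restrictions on the exponent.

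\begin{theorem}\label{thm:main}
Suppose $0<p\le\infty$, and let $\B$ be a nonzero computably presentable $L^p$ space. Then $\B$ has a strong degree of categoricity. Up to isometric isomorphism, the possibilities are as follows.
\begin{enumerate}
\item If $p=2$, or $\B$ is finite-dimensional, or $\B=L^p[0,1]$, then the degree is $\mathbf 0$.
\item If $p\ne2$, and $\B=\ell^p$ or $\B=\ell^p_n\oplus L^p[0,1]$ with $n\ge1$, then the degree is $\mathbf 0'$.
\item If $p\ne2$ and $\B=\ell^p\oplus L^p[0,1]$, then the degree is $\mathbf 0''$.
\end{enumerate}
\end{theorem}

The cases that do not follow from the results just cited are the range $0<p<1$ and the space $L^p[0,1]$ with $p$ noncomputable. In the latter case one might expect the degree of categoricity to be the degree of $p$. Indeed, if $f,g$ are disjointly supported unit vectors, then $\norm{f+g}=2^{1/p}$, so no presentation has a computable pair of such vectors. In particular, the computable disintegrations on which \cite{McN17,CMS,BM} rely do not exist. We use instead the approximate homogeneity of $L^p[0,1]$, which was discovered by Lusky \cite{Lusky} and strengthened by Ferenczi, Lopez-Abad, Mbombo, and Todorcevic \cite{FLMT}. Xie and Zhao made it effective, uniformly for $p$ in compact subintervals of $(1,2)$, in order to build their presentations. We prove such a statement on $(0,2)$ and use it to build isometries.

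Brown and McNicholl asked whether Banach spaces exhibit the higher finite levels of categoricity, and whether some Banach space has no degree of categoricity \cite{BM}. Franklin and McNicholl later pointed to the lack of an effective coding of graphs into Banach spaces \cite{FM}. Our second theorem provides such a coding inside $L^p[0,1]$. Graphs are undirected and loopless, and have vertex set $\N$.

\begin{theorem}\label{thm:graphs}
Suppose $p\ne2$ is a computable positive real and $\epsilon\in(0,1)$ is rational. To each graph $G$ one can assign a closed subspace $\B_G$ of $L^p[0,1]$, with a standard presentation that is computable if $G$ is, so that the following hold.
\begin{enumerate}
\item $\B_G$ is a renorming of $\ell^2$ with $(1-\epsilon)\norm{x}_2^2\le\norm{x}^2\le(1+\epsilon)\norm{x}_2^2$.\label{itm:hilbert}
\item If $G$ and $H$ are computable, then an oracle computes an isomorphism of $G$ onto $H$ if and only if it computes an isometric isomorphism of $\B_G$ onto $\B_H$.\label{itm:maps}
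\item Every computable presentation of $\B_G$ is computably isometrically isomorphic to the standard presentation of $\B_H$ for some computable copy $H$ of $G$.\label{itm:copies}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:spectra}
Suppose $p\ne2$ is a computable positive real. The categoricity spectrum of every computable structure is that of a closed subspace of $L^p[0,1]$. Moreover, there are computably presentable closed subspaces of $L^p[0,1]$
\begin{enumerate}
\item with degree of categoricity $\mathbf 0^{(\alpha)}$, for any given computable ordinal $\alpha$;
\item with no degree of categoricity;
\item with exactly $n$ computable presentations up to computable isometric isomorphism, for any given $n\ge1$.
\end{enumerate}
\end{corollary}

Taking $p\ge1$ answers both of the questions above affirmatively. Codings of graphs into renormings of $c_0$ are known in descriptive set theory \cite{LR,CMM}. The additional difficulty here is to recover the graph computably from an arbitrary presentation.

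Sections \ref{sec:back} and \ref{sec:prelim} contain background and preliminaries. Section \ref{sec:atoms} measures the complexity of the exponent, the atoms, and the projection onto the atomic part. The upper and lower bounds for Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Theorem \ref{thm:graphs} is proved in Section \ref{sec:subspaces}. Section \ref{sec:conclusion} lists some remaining questions.

\section{Background}\label{sec:back}

The scalar field $\F$ is either $\R$ or $\C$, and $\T$ is the group of scalars of modulus $1$. For $0<p<\infty$ we write $\norm f=(\int|f|^p)^{1/p}$, and we call this a norm even when $p<1$. If $r$ is rational and $0<r\le\min\{1,p\}$, then $d(f,g)=\norm{f-g}^r$ is a complete metric. We fix such an $r$ for each space under discussion. Vectors $f,g$ are \emph{disjoint} if $fg=0$, and $f$ is a \emph{subvector} of $g$ if $f$ and $g-f$ are disjoint.

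A nonzero separable space $L^p(\mu)$ contains a unit vector $u$ of maximal support, and division by $u$ identifies the space with $L^p(|u|^p\,d\mu)$. Carath\'eodory's classification of separable measure algebras then yields the list in the introduction, for $p<1$ just as for $p\ge1$ (see \cite{CM}). The same argument gives the following.

\begin{proposition}\label{prop:density}
If $u\in L^p[0,1]$ is a unit vector with support $A$, then there is an isometric isomorphism of $L^p(A)$ onto $L^p[0,1]$ that maps $u$ to the constant function $1$.
\end{proposition}

A \emph{presentation} $\B^\#$ of a space $\B$ is a sequence with dense linear span. Its \emph{rational vectors} are the finite linear combinations of the terms with coefficients in $\F\cap\mathbb Q(i)$. For an oracle $X$, the presentation is \emph{$X$-computable} if $X$ computes the norms of the rational vectors uniformly. A vector $v$ is \emph{$X$-computable} if, given $k$, the oracle computes a rational vector $u$ with $d(u,v)<2^{-k}$. A sequence is $X$-computable if its terms are so uniformly. A bounded linear map between presentations is $X$-computable if it sends the sequence of rational vectors to an $X$-computable sequence. The \emph{standard} presentations of the five spaces above consist of the unit coordinate vectors and the indicators of dyadic intervals. They are computable when $p$ is.

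We use three routine facts. A linear isometry that maps some linearly dense $X$-computable sequence to an $X$-computable sequence is $X$-computable. The inverse of an $X$-computable isometric isomorphism is $X$-computable. Both follow by searching for approximating linear combinations, and so need only the triangle inequality for $d$. Finally, the maximum of a computable function over a product of closed rational intervals, balls, and spheres in finite dimensions is computable, uniformly in the data.

We also use the following results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item Every separable Hilbert space is computably categorical \cite{PR}.\label{itm:PR}
\item If $2\le p<\infty$, and an $L^p$ space of dimension at least two is computably presentable, then $p$ is computable \cite{McN20}.\label{itm:McN}
\item If $p\ge1$ is computable, then every $X$-computable presentation of $L^p[0,1]$ is $X$-computably isometrically isomorphic to the standard one.\label{itm:CMS}
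\end{enumerate}
\end{theorem}

Part (\ref{itm:CMS}) is the relativization of \cite[Theorem 1.1]{CMS}, as used in \cite{BM}. We need it only for $p>2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries from functional analysis}

We begin with a quantitative form of Lamperti's criterion for disjointness \cite{Lamperti}. For $0<p<\infty$ with $p\ne2$, let $c_p=|4-2^{1+p/2}|$, and let
\[
\Delta(f,g)=\bigl|\,\norm{f+g}^p+\norm{f-g}^p-2\norm f^p-2\norm g^p\bigr|.
\]

\begin{lemma}\label{lm:lamperti}
We have $\Delta(f,g)\ge c_p\int\min\{|f|,|g|\}^p$. Consequently, $\Delta(f,g)=0$ if and only if $f$ and $g$ are disjoint.
\end{lemma}

\begin{proof}
Suppose $p<2$, and let $a,b$ be scalars with $|a|\ge|b|$. By the parallelogram law and the concavity of $t^{p/2}$,
\[
2|a|^p+2|b|^p-|a+b|^p-|a-b|^p\ge 2|a|^p+2|b|^p-2(|a|^2+|b|^2)^{p/2}.
\]
The right side is nondecreasing in $|a|$, so it is at least $c_p|b|^p$. For $p>2$ the same argument applies with both sides negated. Now integrate.
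\end{proof}

Let $\B$ be $\ell^p_\kappa$ or $\ell^p_\kappa\oplus L^p[0,1]$, where $1\le\kappa\le\omega$ and $\ell^p_\omega=\ell^p$. We write $e_j$ for the unit coordinate vectors and $f(j)$ for the coordinates of $f$, where $j<\kappa$. Put
\[
\A=\bigcup_{j<\kappa}\T e_j,\qquad Pf=\sum_{j<\kappa}f(j)e_j,\qquad m(f)=\max_{j<\kappa}|f(j)|.
\]
Note that $|m(f)-m(g)|\le\norm{f-g}$. The elements of $\A$ are the unit vectors that are not sums of two disjoint nonzero vectors, and the kernel of $P$ consists of the vectors disjoint from all of $\A$. So by Lemma \ref{lm:lamperti}, \emph{isometric isomorphisms preserve $\A$, $P$, and $m$ when $p\ne2$}.

The next lemma is the dual form of a classical uniqueness theorem (see \cite{Kanter}). Let $S_k$ be the unit sphere of $\F^k$ under the maximum norm $|\cdot|_\infty$, and let $\lambda\cdot z=\sum_i\lambda_iz_i$. Let $\mathcal C_k$ be the space of continuous $\T$-invariant real functions on $S_k$.

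\begin{lemma}\label{lm:dense}
If $0<q<2$, then the functions $z\mapsto|\lambda\cdot z|^q$, for $\lambda\in\F^k$, span a dense subspace of $\mathcal C_k$.
\end{lemma}

\begin{proof}
By the Hahn--Banach and Riesz theorems, it suffices to show that a finite positive $\T$-invariant measure $\mu$ on $S_k$ is determined by the integrals $\int|\lambda\cdot z|^q\,d\mu$. Let $\Lambda$ be the image of $t^{-1-q}\,dt\times\mu$ under the map $(t,z)\mapsto tz$, where $t>0$. Since $0<q<2$, this is a symmetric L\'evy measure on $\F^k$. By scaling and $\T$-invariance,
\[
\int\bigl(1-\cos\Re(\lambda\cdot w)\bigr)\,d\Lambda(w)=c\int|\Re(\lambda\cdot z)|^q\,d\mu=c'\int|\lambda\cdot z|^q\,d\mu,
\]
where $c,c'>0$ depend only on $q$ and $\F$. By uniqueness in the L\'evy--Khintchine formula \cite[Theorem 8.1]{Sato}, the left side determines $\Lambda$, and hence $\mu$.
\end{proof}

\subsection{Preliminaries from computable analysis}

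The following notion will be used to locate both the atoms of a Lebesgue space and the basis of $\B_G$.

\begin{definition}
Let $\B^\#$ be a computable presentation. A nonempty closed set $A\subseteq\B$ is \emph{$X$-detectable} if there are open sets $O_k$ with
\[
A\subseteq O_k\subseteq\{x: d(x,A)<2^{-k}\}
\]
such that the set of rational vectors in $O_k$ is $X$-c.e.\ uniformly in $k$.
\end{definition}

\begin{lemma}\label{lm:detect}
Suppose $A=\bigcup_v\T b_v$ is $X$-detectable, and that the distances between distinct sets $\T b_v$ are bounded away from $0$. Then $X$ computes a finite or infinite sequence that contains exactly one point of each $\T b_v$, and no other points.
\end{lemma}

\begin{proof}
Start with any $k$ and any rational $x_k\in O_k$. Given a rational $x_i\in O_i$, search for a rational $x_{i+1}\in O_{i+1}$ with $d(x_i,x_{i+1})<2^{-i}$. There is one, since $O_{i+1}$ is a neighborhood of a point of $A$ at distance less than $2^{-i}$ from $x_i$. The limit is an $X$-computable point of $A$ within $2^{1-k}$ of $x_k$. Doing this for all starting points gives an $X$-computable sequence that is dense in $A$, and so meets every $\T b_v$. For terms $x,y$ of this sequence, $\min_{\zeta\in\T}\norm{x-\zeta y}$ is $X$-computable, and it is either $0$ or larger than a fixed positive rational. So $X$ can delete repetitions.
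\end{proof}

For $k$-tuples $f,g$ of vectors, possibly from different spaces, let
\[
N_f(\lambda)=\Bigl\|\sum_i\lambda_if_i\Bigr\|,\qquad \dis(f,g)=\max_{|\lambda|_\infty\le1}|N_f(\lambda)-N_g(\lambda)|.
\]
On tuples of rational vectors, $\dis$ is computable from the presentations; the exponent is not needed. For $1<a<b<2$, the next result is essentially the stability theorem of Xie and Zhao \cite{XZ}. Like theirs, our proof combines a uniqueness theorem for measures with effective compactness.

\begin{proposition}\label{prop:stable}
Fix rationals $0<a<b<2$. From $k\ge1$ and a rational $\epsilon>0$, one can compute a rational $\delta>0$ with the following property. Whenever $q\in[a,b]$ and $f,g$ are $k$-tuples from the unit ball of $L^q[0,1]$ with $\dis(f,g)<\delta$, there is an isometric automorphism $U$ of $L^q[0,1]$ such that $\norm{Uf_i-g_i}<\epsilon$ for all $i$.
\end{proposition}

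\begin{proof}
Let $r=\min\{a,1\}$. Compute rationals $\beta,\gamma\in(0,1)$ with $4\beta^{r/2}<\epsilon^r$ and $k\gamma^a\le\beta$. Compute points $z_1,\dots,z_n\in S_k$ and nonnegative functions $\psi_1,\dots,\psi_n\in\mathcal C_k$ with sum $1$, such that $\psi_j(z)>0$ only if $|z-\zeta z_j|_\infty<\gamma$ for some $\zeta\in\T$. (Take a $\gamma/2$-net, and normalize the functions $\max\{0,\gamma-\min_\zeta|z-\zeta z_j|_\infty\}$.) Let $\eta=\beta/(2n)$. For a tuple $f$ as in the statement, let $|f|=\max_i|f_i|$ and
\[
M_j(f)=\int_{|f|>0}\psi_j(f/|f|)\,|f|^q .
\]
Note that $\int|f|^q\le k$.

We first compute $\delta$ so that $\dis(f,g)<\delta$ implies
\begin{equation}\label{eq:masses}
|M_j(f)-M_j(g)|<\eta\qquad(1\le j\le n).
\end{equation}
By Lemma \ref{lm:dense}, for each $q\in[a,b]$ there are finitely many rational vectors $\lambda_l\in\F^k$ with $|\lambda_l|_\infty\le1$, and rationals $c_{jl}$, such that
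\[
\max_j\max_{z\in S_k}\Bigl|\psi_j(z)-\sum_lc_{jl}|\lambda_l\cdot z|^q\Bigr|<\frac{\eta}{4k}.
\]
The same data work for all nearby $q$. That given data work throughout a given closed rational interval is a c.e.\ condition. So by compactness, a search finds finitely many intervals that cover $[a,b]$, each with its data. Let $L\ge1$ be a rational bound for all the sums $\sum_l|c_{jl}|$ that occur. Substituting $z=f/|f|$ and integrating against $|f|^q$ gives
\[
\Bigl|M_j(f)-\sum_lc_{jl}N_f(\lambda_l)^q\Bigr|\le\eta/4,
\]
and likewise for $g$. The numbers $N_f(\lambda_l)$ and $N_g(\lambda_l)$ lie in $[0,k^{1/r}]$. Compute $\delta$ so that $|s^q-t^q|<\eta/(2L)$ whenever $q\in[a,b]$ and $s,t$ are points of this interval with $|s-t|<\delta$. This gives (\ref{eq:masses}).

Next we approximate $f$ by combinations of disjoint vectors. For nonempty $J\subseteq\{1,\dots,n\}$, let $B_J$ be the set on which $|f|>0$ and $\{j:\psi_j(f/|f|)>0\}=J$. The measure $|f|^q\,dt$ is nonatomic, so $B_J$ splits into pieces of measure $\int_{B_J}\psi_j(f/|f|)|f|^q$, one for each $j\in J$. Collecting the pieces gives a partition $A_1,\dots,A_n$ of $\{|f|>0\}$ such that $\int_{A_j}|f|^q=M_j(f)$ and $\psi_j(f/|f|)>0$ on $A_j$. Choose a measurable $\T$-valued function $\zeta$ with $|f/|f|-\zeta z_j|_\infty<\gamma$ on each $A_j$, and let $u_j=\zeta|f|\chi_{A_j}$. The $u_j$ are disjoint, and
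\[
\norm{u_j}^q=M_j(f),\qquad\Bigl\|f_i-\sum_jz_{ji}u_j\Bigr\|^q\le k\gamma^q\le\beta,
\]
where $z_{ji}$ is the $i$th coordinate of $z_j$. Obtain $v_1,\dots,v_n$ from $g$ in the same way.

Let $w_j=\max\{0,M_j(f)-\eta\}$. By (\ref{eq:masses}), $w_j$ is either $0$ or smaller than both $M_j(f)$ and $M_j(g)$, and it is within $2\eta$ of both. Choose subvectors $u_j'$ of $u_j$ and $v_j'$ of $v_j$ with $\|u_j'\|^q=\|v_j'\|^q=w_j$. The supports of the $u_j'$ omit a set of positive measure, and so do those of the $v_j'$. Applying Proposition \ref{prop:density} to each support and to the omitted sets, we obtain an isometric automorphism $U$ with $Uu_j'=v_j'$ for all $j$. Then $Uf_i-g_i$ equals
\[
U\Bigl(f_i-\sum_jz_{ji}u_j\Bigr)+U\sum_jz_{ji}(u_j-u_j')-\sum_jz_{ji}(v_j-v_j')-\Bigl(g_i-\sum_jz_{ji}v_j\Bigr).
\]
Since $2n\eta=\beta$, each of the four terms has norm at most $\beta^{1/q}\le\beta^{1/2}$. Hence $\norm{Uf_i-g_i}^r\le4\beta^{r/2}<\epsilon^r$.
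\end{proof}

\section{Complexity of exponents, atoms, and projections}\label{sec:atoms}

In this section $0<p<\infty$, and $\B^\#$ is a computable presentation of $\B$, where $\B$ is $\ell^p_\kappa$ or $\ell^p_\kappa\oplus L^p[0,1]$ and $\kappa\ge1$. We first show that one atom forces the exponent to be computable. For $1<p<2$, this fact and the use of second differences to prove it are due to Xie and Zhao \cite{XZ}.

\begin{proposition}\label{prop:exponent}
If $\dim\B\ge2$, then $p$ is computable.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:known}(\ref{itm:McN}), we may assume $p<2$. Fix linearly independent rational vectors $u,v$ with $u(0)\ne0$. Let $x_\lambda=v-\lambda u$, let $\lambda_0=v(0)/u(0)$, and fix an integer $N>|\lambda_0|$. Below, $|\lambda|\le N$ and $0<t\le1$.

The function $h(w)=|w+1|^p+|w-1|^p-2|w|^p$ is continuous on $\F$, and $h(0)=2$. It is $O(|w|^{p-2})$ as $|w|\to\infty$, so it is bounded and vanishes at infinity. We have
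\[
D(\lambda,t):=\norm{x_\lambda+tu}^p+\norm{x_\lambda-tu}^p-2\norm{x_\lambda}^p=t^p\int_{u\ne0}|u|^p\,h\Bigl(\frac{x_\lambda}{tu}\Bigr).
\]
Thus $D(\lambda,t)=O(t^p)$ uniformly in $\lambda$. Since $x_{\lambda_0}(0)=0$, dominated convergence gives
\[
\lim_{t\to0}t^{-p}D(\lambda_0,t)=2\int_{x_{\lambda_0}=0}|u|^p\ge2|u(0)|^p>0.
\]

Let $s=\min\{1,p\}$. By linear independence, the numbers $\norm{x_\lambda}^p$ and $\norm{x_\lambda\pm tu}^p$ stay in a compact subinterval of $(0,\infty)$. They differ by $O(t^s)$, uniformly in $\lambda$. So Taylor's theorem for $y\mapsto y^{1/p}$ gives
\[
\norm{x_\lambda+tu}+\norm{x_\lambda-tu}-2\norm{x_\lambda}=p^{-1}\norm{x_\lambda}^{1-p}D(\lambda,t)+O(t^{2s}).
\]
Let $E(t)$ be the maximum of the left side over $|\lambda|\le N$. Since $2s>p$, the ratio $E(t)/t^p$ lies between two positive constants for small $t$. Hence, for some integer $C$ and all sufficiently large $n$,
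\[
|p+n^{-1}\log_2E(2^{-n})|\le C/n.
\]
The sequence $E(2^{-n})$ is computable, and therefore so is $p$.
\end{proof}

An \emph{atomic basis} is a sequence $(a_n)_{n<\kappa}$ in $\A$ that contains exactly one point of each $\T e_j$. For $p\ge1$, the bounds in the next theorem are those of \cite{McN17,BM}. Our proof does not use disintegrations or convexity.

\begin{theorem}\label{thm:atoms}
Suppose $p$ is computable and $p\ne2$.
\begin{enumerate}
\item $\B^\#$ has a $\emptyset'$-computable atomic basis.
\item If $\B$ is finite-dimensional, then $\B^\#$ has a computable atomic basis.
\item $P$ is a $\emptyset'$-computable map on $\B^\#$ if $\kappa<\omega$, and a $\emptyset''$-computable map if $\kappa=\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We claim that
\begin{equation}\label{eq:m}
m(f)=\inf\Bigl(\Bigl\|f-\sum_ig_i\Bigr\|+\max_i\norm{g_i}+n\max_{i\ne l}\bigl(\Delta(g_i,g_l)/c_p\bigr)^{1/p}\Bigr),
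\end{equation}
where the infimum is over all $n\ge2$ and all rational $g_1,\dots,g_n$. Fix a coordinate $j$, and let $i$ maximize $|g_i(j)|$. By Lemma \ref{lm:lamperti}, $|g_l(j)|^p\le\Delta(g_i,g_l)/c_p$ for $l\ne i$. So the expression in (\ref{eq:m}) is at least $|f(j)|$. Conversely, for any $\eta>0$, the vector $f$ is a finite sum of disjoint vectors of norm less than $m(f)+\eta$: separate finitely many coordinates, and divide the nonatomic part finely. Approximating these by rational vectors proves the claim.

By (\ref{eq:m}), $\emptyset'$ computes $m$ on the rational vectors. If $m(f)=|f(j)|>0$ and $\zeta=f(j)/|f(j)|$, then
\[
\norm{f-\zeta e_j}^p=|m(f)-1|^p+\norm f^p-m(f)^p.
\]
Since $m(f)\le\norm f$, we can compute rationals $\eta_k\in(0,1)$ so that every point of
\[
O_k=\{f:\ |\norm f^p-1|<\eta_k\text{ and }m(f)^p>1-\eta_k\}
\]
is at distance less than $2^{-k}$ from $\A$. Thus $\A$ is $\emptyset'$-detectable, and Lemma \ref{lm:detect} applies.

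(2) Let $\B=\ell^p_n$. Given $k$, compute a positive rational $\eta<\min\{1/2,c_p/(2n)\}$ with $(1+n/c_p)\eta<\eta_k$. Let $O_k'$ consist of all $g_1$ for which there are $g_2,\dots,g_n$ such that $|\norm{g_i}^p-1|<\eta$ for all $i$, and $\Delta(g_i,g_l)<\eta$ for $i\ne l$. This set is open and contains $\A$, and its rational vectors are c.e.\ uniformly in $k$.

Given such $g_1,\dots,g_n$, choose $j_i$ with $|g_i(j_i)|^p\ge1/(2n)$. By Lemma \ref{lm:lamperti}, $|g_l(j_i)|^p<\eta/c_p<1/(2n)$ for $l\ne i$. So $j_1,\dots,j_n$ are distinct and exhaust the coordinates. Hence $|g_1(j_1)|^p>1-\eta-n\eta/c_p$, and $g_1\in O_k$. Thus $\A$ is $\emptyset$-detectable, and Lemma \ref{lm:detect} applies again.

(3) Let $(a_n)$ be a $\emptyset'$-computable atomic basis, let $f$ be rational, and write $Pf=\sum_n\alpha_na_n$. For every scalar $\lambda$,
\[
|\alpha_n-\lambda|^p=\norm{f-\lambda a_n}^p-\min_{|\mu|\le N}\norm{f-\mu a_n}^p,
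\]
where $N>\norm f$ is an integer. So $\emptyset'$ computes $\alpha_n$ uniformly in $f$ and $n$. This settles the case $\kappa<\omega$. If $\kappa=\omega$, then $\emptyset''$ computes $\sum_n|\alpha_n|^p$. It therefore computes the norms of the tails of $\sum_n\alpha_na_n$, and so it computes $Pf$.
\end{proof}

\section{Upper bound results}\label{sec:upper}

We first treat the nonatomic case, where the exponent may be unavailable.

\begin{theorem}\label{thm:nonatomic}
Suppose $0<p<2$, and let $X$ be any oracle. Any two $X$-computable presentations of $L^p[0,1]$ are $X$-computably isometrically isomorphic.
\end{theorem}

\begin{proof}
Fix rationals $0<a<p<b<2$, and define $d$ using $r=\min\{a,1\}$. By Proposition \ref{prop:stable}, there is a computable sequence of positive rationals $\delta_k\le2^{-k}$ with the following property. If $f,g$ are $k$-tuples from the unit ball and $\dis(f,g)<\delta_k$, then some isometric automorphism $U$ satisfies $d(Uf_i,g_i)<2^{-k}$ for all $i$. For each presentation, use $X$ to list its rational vectors of norm less than $1$, each infinitely often.

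We build $k$-tuples $x^k$ and $y^k$ of rational vectors of the first and second presentations respectively. All entries will have norm less than $1$, and $\dis(x^k,y^k)<\delta_k$. Let $x^1=y^1=(0)$. If $k$ is odd, obtain $x^{k+1}$ by appending to $x^k$ the next vector on the first list. Then search for a tuple $y^{k+1}$ of rational vectors of norm less than $1$ such that
\[
\dis(x^{k+1},y^{k+1})<\delta_{k+1}\quad\text{and}\quad d(y_i^{k+1},y_i^k)<2^{-k}\ \text{ for }i\le k.
\]
These conditions are open, and they are $X$-c.e.\ on rational tuples. They are satisfied by $Ux^{k+1}$, where $U$ is the automorphism provided for $x^k$ and $y^k$. So the search succeeds. If $k$ is even, exchange the roles of the presentations.

The limits $x_i=\lim_kx_i^k$ and $y_i=\lim_ky_i^k$ satisfy $d(x_i,x_i^k),d(y_i,y_i^k)\le2^{1-k}$ for $k\ge i$. Hence they form $X$-computable sequences. Each listed vector is appended at arbitrarily late stages, so both sequences are dense in the unit ball. Since $\delta_k\to0$, we have $\norm{\sum_i\lambda_ix_i}=\norm{\sum_i\lambda_iy_i}$ for every finite sequence of scalars. Therefore $x_i\mapsto y_i$ extends to an $X$-computable isometric isomorphism.
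\end{proof}

Note that the algorithm depends on $p$ only through the bounds $a$ and $b$. We now assemble the upper bounds, gluing the atomic and nonatomic parts as in \cite{BM}.

\begin{theorem}\label{thm:upper}
In each case of Theorem \ref{thm:main}, the stated degree computes an isometric isomorphism between any two computable presentations of $\B$.
\end{theorem}

\begin{proof}
The one-dimensional case is trivial, and the case $p=2$ is Theorem \ref{thm:known}(\ref{itm:PR}). Suppose $p\notin\{2,\infty\}$ and $\dim\B\ge2$. If $\B=L^p[0,1]$, apply Theorem \ref{thm:nonatomic} when $p<2$, and Theorem \ref{thm:known}(\ref{itm:McN},\ref{itm:CMS}) when $p>2$.

Otherwise, $p$ is computable by Proposition \ref{prop:exponent}. It suffices to map the standard presentation onto a given computable presentation $\B^\#$. Let $(a_n)$ be the atomic basis from Theorem \ref{thm:atoms}, and let $T_1e_n=a_n$. If $\B$ is $\ell^p_n$ or $\ell^p$, then $T_1$ is the required map.

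Suppose $\B=\ell^p_\kappa\oplus L^p[0,1]$. Let $X=\emptyset'$ if $\kappa<\omega$, and let $X=\emptyset''$ otherwise. By Theorem \ref{thm:atoms}, the vectors $f-Pf$, for rational $f$, form an $X$-computable sequence of $\B^\#$. This sequence is an $X$-computable presentation of $\ker P$, which is a copy of $L^p[0,1]$. By Theorem \ref{thm:nonatomic} or Theorem \ref{thm:known}(\ref{itm:CMS}), $X$ computes an isometric isomorphism $T_2$ of the standard presentation of $L^p[0,1]$ onto it. Then $(v,f)\mapsto T_1v+T_2f$ is an $X$-computable isometric isomorphism onto $\B^\#$.

Finally, let $\B^\#$ be a computable presentation of $\ell^\infty_n$. Fix a basis of rational vectors. The norm of a functional is computable from its values on this basis, by maximizing $|\lambda\cdot z|/\norm z$ over the coordinate vectors $z\in S_n$. So the dual basis is a computable presentation of $\ell^1_n$. It has a computable atomic basis $(\phi_j)_{j<n}$, and $x\mapsto(\phi_j(x))_{j<n}$ is a computable isometric isomorphism of $\B^\#$ onto $\ell^\infty_n$.
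\end{proof}

\section{Lower bound results}\label{sec:lower}

By Proposition \ref{prop:exponent}, the exponent is computable in cases (2) and (3) of Theorem \ref{thm:main}. So the following theorem completes the proof.

\begin{theorem}\label{thm:lower}
Suppose $p\ne2$ is a computable positive real, and let $\B$ be $\ell^p_n\oplus L^p[0,1]$, $\ell^p$, or $\ell^p\oplus L^p[0,1]$. There is a computable presentation $\B^\#$ such that every oracle that computes an isometric isomorphism of the standard presentation onto $\B^\#$ computes $\emptyset'$, $\emptyset'$, or $\emptyset''$ respectively.
\end{theorem}

The codings are those of \cite{McN17,BM}, rewritten in terms of measures so that they visibly apply to every $p$. Let $\nu$ be a probability measure on $2^\N$ whose values on cylinders are uniformly computable. The indicators of the cylinders form a computable presentation of $L^p(\nu)$. For a cylinder $C$, the number $m(\chi_C)^p$ is the largest point mass in $C$, and $\norm{P\chi_C}^p$ is the sum of the point masses in $C$. Let $C_e$ be the cylinder determined by $0^e1$.

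The functions $m(f)$ and $\norm{Pf}$ are computable on the standard presentation, and isometric isomorphisms preserve them. Hence \emph{an oracle as in Theorem \ref{thm:lower} computes both functions on $\B^\#$}.

\subsection{The finitely atomic case}

Let $k_0,k_1,\dots$ be a computable enumeration of $\emptyset'$ without repetition, and let $\gamma=\sum_s4^{-k_s-1}$. Let $\nu$ spread the mass $4^{-k_s-1}$ uniformly over $C_s$, and give the mass $1-\gamma$ to the point $0^\omega$. The cylinder determined by $0^s$ has measure $1-\sum_{t<s}4^{-k_t-1}$, so $\nu$ is computable on cylinders. It has exactly one atom. Hence $\ell^p_{n-1}\oplus L^p(\nu)$ gives a computable presentation of $\ell^p_n\oplus L^p[0,1]$. The indicator $f$ of $2^\N$ satisfies $\norm{Pf}^p=1-\gamma$, and $\gamma$ computes $\emptyset'$.

\subsection{The infinitely atomic cases}

Let $(V_e)$ be a uniformly c.e.\ sequence of sets, each receiving at most one element per stage. Let $\nu_e$ be the distribution of a sequence of independent bits, in which bit $s$ is a fair coin if $V_e$ receives an element at stage $s$, and is $0$ otherwise. If $V_e$ has $k<\infty$ elements, then $\nu_e$ consists of $2^k$ equal point masses. If $V_e$ is infinite, then $\nu_e$ is nonatomic. Let $\nu$ be a copy of $2^{-e-1}\nu_e$ on each $C_e$, with no mass at $0^\omega$. Then $\nu$ is computable on cylinders.

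First let $V_e=\{0\}$ if $e\in\emptyset'$, and let $V_e=\emptyset$ otherwise. Then $L^p(\nu)$ is a copy of $\ell^p$. The number $m(\chi_{C_e})^p$ is $2^{-e-2}$ if $e\in\emptyset'$, and $2^{-e-1}$ otherwise. So the oracle computes $\emptyset'$.

Next let $V_e$ be the $e$th c.e.\ set $W_e$. Then $L^p(\nu)$ is a copy of $\ell^p\oplus L^p[0,1]$. The number $\norm{P\chi_{C_e}}^p$ is $2^{-e-1}$ if $W_e$ is finite, and $0$ otherwise. So the oracle computes $\{e:W_e\text{ is finite}\}$, and hence $\emptyset''$. This proves Theorems \ref{thm:lower} and \ref{thm:main}.

\section{Subspaces of $L^p[0,1]$}\label{sec:subspaces}

We now prove Theorem \ref{thm:graphs}. Fix $p$ and $\epsilon$ as in its statement. The graph will be coded by the correlations among the variances in a mixture of Gaussian sequences.

\subsection{The construction}

Let $I$ be the disjoint union of $\N$ and the set of two-element subsets of $\N$, and let $(\xi_v)_{v\in I}$ be independent fair signs. For a vertex $n$, let $Z_n=\xi_n$. For a pair $v=\{n,n'\}$, let
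\[
Z_v=\pm\tfrac12(\xi_n+\xi_{n'}+\xi_v-\xi_n\xi_{n'}\xi_v),
\]
where the sign is $+$ exactly when $v$ is an edge of $G$. Up to that sign, $Z_v$ is the majority of $\xi_n,\xi_{n'},\xi_v$. So every $Z_v$ is a fair sign. For $u\ne v$, the correlation $\rho(u,v)=\E Z_uZ_v$ has the following values.
\begin{itemize}
\item If one of $u,v$ is a pair and the other is one of its vertices, then $\rho(u,v)$ is $1/2$ when the pair is an edge, and $-1/2$ when it is not.
\item If $u,v$ are pairs with a common vertex, then $\rho(u,v)=\pm1/4$.
\item Otherwise, $\rho(u,v)=0$.
\end{itemize}
Call $u$ and $v$ \emph{linked} if $|\rho(u,v)|=1/2$. The vertices are the elements of $I$ that are linked to at least three others, and the pairs are the elements linked to a vertex. Two vertices are adjacent in $G$ exactly when the unique element linked to both has positive correlation with them.

Let $\B_G$ be $\ell^2(I)$ with the norm
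\[
\norm x=\Bigl(\E\Bigl(\sum_v|x_v|^2(1+\epsilon Z_v)\Bigr)^{p/2}\Bigr)^{1/p}.
\]
Theorem \ref{thm:graphs}(\ref{itm:hilbert}) is immediate. Let $(g_v)$ be independent standard $\F$-valued Gaussians, independent of the signs. Conditioning on the signs shows that
\[
x\mapsto\sum_vx_v(1+\epsilon Z_v)^{1/2}g_v
\]
is a constant multiple of an isometry into the $L^p$ space of a standard nonatomic probability space. So we may regard $\B_G$ as a closed subspace of $L^p[0,1]$. Its standard presentation is the coordinate basis $(e_v)$, which is computable if $G$ is.

The norm depends only on the numbers $|x_v|$. An isomorphism of $G$ onto $H$ induces a permutation of $I$ that respects the joint distribution of the $Z_v$. It therefore induces an isometric isomorphism of $\B_G$ onto $\B_H$.

\subsection{Recovering the basis}

Let $\phi(s)=(1+\epsilon s)^{p/2}$, and let $\tau$ be the sign of $p-2$. There are constants $c,C>0$ with $c\le\tau\phi''\le C$ on $[-1,1]$. All the $e_v$ have the same norm $\Gamma$, where $\Gamma^p=(\phi(1)+\phi(-1))/2$. This number is computable, and $\Gamma\ne1$ since $\tau\phi$ is strictly convex. In the rest of this section, implied constants depend only on $p$ and $\epsilon$.

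\begin{lemma}\label{lm:jensen}
Suppose $\norm x_2=1$, and let $S=\sum_v|x_v|^2Z_v$. Then
\begin{gather}
0\le\tau(\norm x^p-1)\le\tfrac C2\,\E S^2,\label{eq:flat}\\
\tau(\Gamma^p-\norm x^p)\ge\tfrac c4\bigl(1-\max_v|x_v|^2\bigr).\label{eq:peak}
\end{gather}
In particular, $\norm y/\norm y_2$ lies between $1$ and $\Gamma$ for every nonzero $y$.
\end{lemma}

\begin{proof}
We have $\norm x^p=\E\phi(S)$, $|S|\le1$, and $\E S=0$. So (\ref{eq:flat}) follows from Taylor's theorem. Let $L$ be the affine function that agrees with $\phi$ at $\pm1$. The function $\tau(\phi(s)-L(s))+\frac c2(1-s^2)$ is convex and vanishes at $\pm1$, so it is nonpositive on $[-1,1]$. Since $\E L(S)=\Gamma^p$, we get $\tau(\Gamma^p-\norm x^p)\ge\frac c2(1-\E S^2)$. Finally, since $\rho(u,v)\le1/2$ for $u\ne v$,
\[
\E S^2\le\frac12+\frac12\sum_v|x_v|^4\le\frac12+\frac12\max_v|x_v|^2.\qedhere
\]
\end{proof}

Thus the basis vectors are the extremal directions for $\norm x/\norm x_2$. A presentation does not supply $\norm x_2$, so we estimate it by averaging over signs.

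\begin{lemma}\label{lm:basis}
The set $A_G=\bigcup_v\T\,\Gamma^{-1}e_v$ is $\emptyset$-detectable in every computable presentation of $\B_G$. Every isometric isomorphism of $\B_G$ onto $\B_H$ maps $A_G$ onto $A_H$.
\end{lemma}

\begin{proof}
For $x,y_1,\dots,y_N\in\B_G$, let
\[
F(x;y)=2^{-N}\sum_{\sigma\in\{\pm1\}^N}\Bigl\|x+\sum_i\sigma_iy_i\Bigr\|^2-\Gamma^{-2}\sum_i\norm{y_i}^2.
\]
The average of $\norm{x+\sum_i\sigma_iy_i}_2^2$ is $\norm x_2^2+\sum_i\norm{y_i}_2^2$. So by the last assertion of Lemma \ref{lm:jensen},
\begin{equation}\label{eq:F}
\tau\bigl(F(x;y)-\norm x_2^2\bigr)\ge0.
\end{equation}
For rational $\eta>0$, let $O(\eta)$ be the set of all $x$ such that $|\norm x-1|<\eta$ and $\tau(F(x;y)-\Gamma^{-2})<\eta$ for some finite sequence $y$. This set is open. By continuity, $y$ may be taken rational, so the rational vectors of $O(\eta)$ are c.e.\ uniformly in $\eta$.

We show that $A_G\subseteq O(\eta)$. Let $x=\zeta\Gamma^{-1}e_v$, so that $\norm x=1$. For a positive integer $M$, let $N=M^4$ and $y_i=M^{-1}e_{n_i}$, where $n_1,\dots,n_N$ are distinct vertices other than $v$. Then $\Gamma^{-2}\sum_i\norm{y_i}^2=M^2$. Each vector $z=x+\sum_i\sigma_iy_i$ has $\norm z_2^2=R$, where $R=\Gamma^{-2}+M^2$. The variable $S$ associated with $z/\norm z_2$ is
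\[
S=R^{-1}\Bigl(\Gamma^{-2}Z_v+M^{-2}\sum_i\xi_{n_i}\Bigr),
\]
so $\E S^2\le R^{-2}(\Gamma^{-2}+1)^2$. By (\ref{eq:flat}), $\norm z^2$ differs from $R$ by at most a constant times $1/R$. Hence $F(x;y)\to\Gamma^{-2}$ as $M\to\infty$, and $x\in O(\eta)$.

Conversely, let $x\in O(\eta)$, where $\eta$ is small. By (\ref{eq:F}) and Lemma \ref{lm:jensen},
\begin{align*}
\Gamma^{-2}(1-\eta)^2&<\norm x_2^2<\Gamma^{-2}+\eta&&\text{if }p>2,\\
\Gamma^{-2}-\eta&<\norm x_2^2<\Gamma^{-2}(1+\eta)^2&&\text{if }p<2.
\end{align*}
So $|\norm x_2-\Gamma^{-1}|$ and $|\norm x/\norm x_2-\Gamma|$ are at most a constant times $\eta$. By (\ref{eq:peak}), so is $1-\max_v|x_v|^2/\norm x_2^2$. Therefore some $a\in A_G$ has $\norm{x-a}$ at most a constant times $\eta^{1/2}$. This proves detectability.

It also shows that $A_G=\bigcap_\eta O(\eta)$. The sets $O(\eta)$ are defined from the norm and the linear operations alone, so the second assertion follows.
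\end{proof}

\subsection{Recovering the graph}

If $u\ne v$, then $(Z_u+Z_v)/2$ takes each of the values $\pm1$ with probability $(1+\rho(u,v))/4$, and is $0$ otherwise. Hence for $\zeta,\zeta'\in\T$,
\begin{equation}\label{eq:pair}
\norm{\zeta e_u+\zeta'e_v}^p=2^{p/2}\Bigl(1+\frac{1+\rho(u,v)}2(\Gamma^p-1)\Bigr).
\end{equation}
Since $\Gamma\ne1$, this norm determines $\rho(u,v)$.

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
For (\ref{itm:maps}), an $X$-computable isomorphism of graphs induces an $X$-computable isometric isomorphism, as noted above. Conversely, let $T:\B_G\to\B_H$ be an $X$-computable isometric isomorphism. By Lemma \ref{lm:basis}, $Te_v=\zeta_ve_{\pi(v)}$ for some scalars $\zeta_v\in\T$ and some permutation $\pi$ of $I$. The oracle computes $\pi(v)$ by searching for a coordinate of $Te_v$ of modulus greater than $1/2$. By (\ref{eq:pair}), $\pi$ preserves $\rho$. The vertices and the adjacency relation are determined by $\rho$, so $\pi$ restricts to an isomorphism of $G$ onto $H$.

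For (\ref{itm:copies}), let $\B^\#$ be a computable presentation of $\B_G$. By Lemmas \ref{lm:basis} and \ref{lm:detect}, it has a computable sequence $b_j=\zeta_je_{\pi(j)}$, where $\zeta_j\in\T$ and $\pi:\N\to I$ is a bijection. Since $\rho$ takes finitely many values, (\ref{eq:pair}) lets us compute $\rho(\pi(j),\pi(l))$ exactly from distinct $j$ and $l$. Our description of vertices and pairs by links shows that $V=\{j:\pi(j)\text{ is a vertex}\}$ and its complement are both c.e.

List $V$ in increasing order as $j_0,j_1,\dots$. For $n\ne n'$, search for the unique index $j_{\{n,n'\}}$ whose image under $\pi$ is linked to both $\pi(j_n)$ and $\pi(j_{n'})$. Declare $n$ and $n'$ adjacent in $H$ if the two correlations are positive. Then $H$ is computable, and $n\mapsto\pi(j_n)$ is an isomorphism of $H$ onto $G$. The permutation of $I$ that it induces is $v\mapsto\pi(j_v)$. As the norm ignores the factors $\zeta_j$, the map $e_v\mapsto b_{j_v}$ extends to a computable isometric isomorphism of $\B_H$ onto $\B^\#$.
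\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectra}]
Let $G$ be a computable graph, and let $X$ be an oracle. By Theorem \ref{thm:graphs}, the number of computable copies of $G$ up to $X$-computable isomorphism equals the number of computable presentations of $\B_G$ up to $X$-computable isometric isomorphism. By \cite{HKSS}, for every computable structure there is a computable graph for which these numbers are the same as for the structure, for all $X$. This gives the first assertion. The others follow because there are computable structures with degree of categoricity $\mathbf 0^{(\alpha)}$ \cite{CFS}, with no degree of categoricity \cite{Miller}, and with computable dimension $n$ \cite{Goncharov}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The degree of categoricity of a computably presentable Lebesgue space is always $\mathbf 0$, $\mathbf 0'$, or $\mathbf 0''$. Apart from the Hilbert case, it depends on the measure space and not on the exponent. We have not determined which noncomputable $p<1$ make $L^p[0,1]$ computably presentable; Theorem \ref{thm:main} applies to all that do. For subspaces of $L^p[0,1]$ with $p\ne2$ computable, there is no such restriction on the degree, even among those that are nearly isometric to Hilbert space.

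Theorem \ref{thm:graphs} also settles a problem left open in \cite{FM}. A degree is \emph{low for isomorphism} if any two computable structures between which it computes an isomorphism are computably isomorphic \cite{FS}. Franklin and McNicholl proved that such a degree is low for isometric isomorphism of Banach spaces, in the analogous sense. Lowness for isomorphism can be tested on graphs (see \cite{HKSS,FM}), so Theorem \ref{thm:graphs}(\ref{itm:maps}) with $p=1$ gives the converse.

The remaining question of \cite{BM} is whether every hyperarithmetical degree is the degree of categoricity of a Banach space. A negative answer already follows from \cite{FS,FM}. Indeed, a $2$-generic degree below $\mathbf 0''$ is nonzero and low for isomorphism, so it cannot be such a degree. This suggests asking for the converse of Corollary \ref{cor:spectra}.

\begin{question}
Is the categoricity spectrum of every computably presentable Banach space the categoricity spectrum of a countable structure?
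\end{question}

Our subspaces are built from independent random variables, and so make essential use of a nonatomic measure.

\begin{question}
Suppose $p\ne2$ is computable. Is there an $n$ such that every computably presentable closed subspace of $\ell^p$ is $\emptyset^{(n)}$-categorical?
\end{question}

\end{document}
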